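\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}\newcommand{\Ec}{\mathcal E}\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}\newcommand{\Ic}{\mathcal I}\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}
\newcommand{\Vc}{\mathcal V}\newcommand{\Xc}{\mathcal X}\newcommand{\FF}{\mathbb F}
\newcommand{\Bsf}{\mathsf B}\newcommand{\Ksf}{\mathsf K}\newcommand{\Lsf}{\mathsf L}
\newcommand{\Msf}{\mathsf M}\newcommand{\Nsf}{\mathsf N}\newcommand{\Rsf}{\mathsf R}
\allowdisplaybreaks

\begin{document}
\title{Coded Caching for Location-Based Content\\ Is as Hard as Index Coding}
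\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When every user may request every file, the optimal load of shared-link coded caching is known within a factor of about $2$, and a simple linear scheme attains this guarantee. With location-based content, each user has its own demand set, and comparable results are known only for special topologies. This paper shows that the general problem contains index coding, even though the cache placement is left entirely to the designer. For every index coding instance and every $\epsilon>0$, we construct a location-based caching network on a line, with equal cache sizes, whose optimal load lies between $(1-\epsilon)\beta$ and $\beta$, where $\beta$ is the broadcast rate of the instance. The converse holds for arbitrary coded placement and delivery. The same network also preserves the optimal linear rate over every finite field. Hence, a constant-gap characterization for arbitrary demand sets would give one for index coding. We then show that linear caching schemes are not order optimal: with $\Ksf$ users, they can lose a factor of $(\log\Ksf)^{1-o(1)}$, whatever the field and the subpacketization. Finally, we prove that this exponent is tight, by determining the optimal load of every network within a factor of $O(\log\Ksf)$ with a linear scheme.
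\end{abstract}

\section{Introduction}
A cache-aided broadcast system fills the users' memories before their requests are known ({\it placement phase}), and later serves all requests with one transmission ({\it delivery phase}). The basic question is how short this transmission can be for given memory sizes.

In the model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, each user may request any file. The optimal load of this model is known exactly under uncoded placement~\cite{WTP,YMAexact}, and within a factor of $2.00884$ in general~\cite{YMA2}. Once an uncoded placement is fixed, the delivery phase is an index coding problem~\cite{BBJK}, and index coding is far less well understood. It contains network coding~\cite{EEL}, and linear codes can be polynomially worse than nonlinear ones~\cite{LS,BKLlex}. For $n$ messages, the optimal rate can be approximated within a factor of $O(n\log\log n/\log n)$~\cite{BKL}; we know of no algorithm, of any running time, that achieves a constant factor. The MAN model avoids these difficulties because the designer chooses the side information. We ask whether this freedom still makes the problem tractable when users are interested in different files.

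\paragraph*{Coded caching for location-based content}
Wan, Cheng, Kobayashi, and Caire~\cite{WCKC} considered users who request only files related to their own region, such as the maps needed by a vehicle. For a ring of regions, they found the optimal load under uncoded placement and proved that it is within a factor of $3$ of the unrestricted optimum. They also pointed out that optimality for general demand sets is open. That general problem is the subject of this paper.

\paragraph*{Relation to the existing works}
Two users with different demand sets were studied in~\cite{CW,CWP}. For classes of users with common and class-specific files, a factor of $8$ was obtained over a range of memory sizes in~\cite{ZWAP}, and a factor of $2$ under uncoded placement in~\cite{BEprofiles}. For a symmetric family of demand sets, it was shown in~\cite{BEselfish} that caching only uncoded parts of one's own files can be worse by an unbounded factor. The schemes in these works are linear, and their converse bounds use the particular structure of the demand sets. A logarithmic gap for a different kind of heterogeneity, namely unequal file sizes, appears in~\cite{ZLWW}.

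The usual connection to index coding does not show that caching is hard. One can give a user exactly enough memory for some intended side information, but nothing obliges it to store that information. A reduction must rule out every other placement, including those that code across files or store files the user never requests.

Our proofs use several earlier ideas. Caching sums of pieces of different files goes back to~\cite{CFL}; see also~\cite{GV}. Decoding files one after another inside an entropy bound is the method of~\cite{WLG,YMA2}. The graphs in Section~\ref{sec:linear} are variants of those of Frankl and Wilson~\cite{FW} and Alon~\cite{Alon}. Their use in index coding, together with a tensor product argument, is due to Lubetzky and Stav~\cite{LS}. Combining two characteristics to defeat all linear codes is due to~\cite{DFZ}.

\paragraph*{Our Contributions}
\begin{itemize}
\item We reduce index coding to coded caching for location-based content with equal cache sizes. The reduction preserves the optimal rate up to a factor of $1-\epsilon$, both for general codes and for linear codes over each field (Theorem~\ref{thm:main}).
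\item We construct caching networks in which nonlinear schemes beat all linear schemes by a factor of $(\log\Ksf)^{1-o(1)}$ (Theorem~\ref{thm:linear}).
\item We show that this factor never exceeds $O(\log\Ksf)$, for any demand sets, cache sizes, and number of files (Theorem~\ref{thm:lp}).
\end{itemize}

\paragraph*{Paper Organization}
Section~\ref{sec:model} gives the model and two standard tools. Section~\ref{sec:results} states the results and proves the reduction. Section~\ref{sec:linear} treats linear schemes, and Section~\ref{sec:conclusion} concludes. The logarithmic characterization is proved in the Appendix.

\paragraph*{Notation Convention}
We write $[m:n]=\{m,\ldots,n\}$, $[n]=[1:n]$, and $[x]^+=\max\{x,0\}$. The element of $[n]$ congruent to $j$ modulo $n$ is $\langle j\rangle_n$. A set used as a subscript denotes a tuple, e.g., $W_{\Fc}=(W_f:f\in\Fc)$. For a finite union $\Lambda$ of real intervals, $|\Lambda|$ is its total length. Logarithms are to base $2$.

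\section{System Model and Related Results}
\label{sec:model}
\subsection{System Model}
A server holds $\Nsf$ independent files $W_1,\ldots,W_{\Nsf}$, each consisting of $\Bsf$ independent uniform symbols from a finite alphabet. It reaches $\Ksf$ users over an error-free shared link. User $k$ has a nonempty demand set $\Dc_k\subseteq[\Nsf]$ and a cache of size $\Msf_k$.

\paragraph*{Cache Placement Phase}
User $k$ stores a string $Z_k$ of at most $\Msf_k\Bsf$ symbols, which may be any function of the whole library.

\paragraph*{Delivery Phase}
For each demand vector ${\bf d}\in\Dc_1\times\cdots\times\Dc_{\Ksf}$, the server broadcasts a function $X_{\bf d}$ of the library, of length $\Rsf\Bsf$. User $k$ must recover $W_{d_k}$ from $({\bf d},Z_k,X_{\bf d})$.

\paragraph*{Objective}
The optimal load $\Rsf^\star$ is the infimum of $\Rsf$ over all alphabets, file lengths, and schemes. For a finite field $\FF$, let $\Rsf^\star_{\FF}$ be the infimum over schemes with alphabet $\FF$ in which all $Z_k$ and $X_{\bf d}$ are linear functions of the library. Such schemes may code across files and may use any $\Bsf$.

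In caching problems, lengths and entropies are measured in files, so that $H(W_{\Fc})=|\Fc|$. We often use the fact that, for mutually independent $V,V',V''$ and any $X$,
\begin{equation}
I(X;V\mid V')\le I(X;V\mid V',V''). \label{eq:indep}
\end{equation}

\subsection{The MAN Scheme and Index Coding}
We use the MAN scheme in the following form.

\begin{lem}[\cite{MANdec}]
\label{lem:man}
Consider any number $\Lsf$ of users, a library of packets of equal length, and $p\in(0,1]$. Each user can store a fraction $p$ of the positions, the same in every packet, so that any demand of one packet per user is served with at most $(1-p)/p$ packet lengths.
\end{lem}
Indeed, split each packet into parts indexed by $\Tc\subseteq[\Lsf]$, of relative length $p^{|\Tc|}(1-p)^{\Lsf-|\Tc|}$, and store part $\Tc$ at the users in $\Tc$. For each nonempty $\Tc$, send the sum over $l\in\Tc$ of part $\Tc\setminus\{l\}$ of the packet wanted by $l$. This works over any abelian group.

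An {\it index coding instance} has $n$ messages of equal length and $n$ receivers. Receiver $i$ wants message $i$ and knows the messages in $\Sc_i\subseteq[n]\setminus\{i\}$. The {\it broadcast rate} $\beta$ is the infimum, over all zero-error codes, of the broadcast length divided by the message length. It does not depend on the alphabet, since long strings can be converted between alphabets with negligible overhead. The infimum over vector linear codes over $\FF$ is denoted by $\beta_{\FF}$. Both rates are at most $n$.

The next lemma is standard. Its passage from small error to zero error is as in~\cite{LE}.

\begin{lem}
\label{lem:index}
Let $V_0,\ldots,V_n$ be independent uniform strings, and let $X=\psi(V_0,\ldots,V_n)$ have length $\ell$. Suppose that $I(X;V_i\mid V_{\Sc_i})\ge c>0$ for all $i\in[n]$, where $c$ and $\ell$ are measured in symbols. Then $\beta\le\ell/c$. If $\psi$ is linear over $\FF$, then $\beta_{\FF}\le\ell/c$.
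\end{lem}
\begin{IEEEproof}
Fix $c'<c$ and a block length $\nu$. For each $i\in[n]$, draw a codebook of rate $c'$ whose codewords consist of $\nu$ independent copies of $V_i$. Draw a single codeword for $V_0$. The server applies $\psi$ coordinatewise to the selected codewords. On average over the codebooks, receiver $i$ sees the memoryless channel $V_i\to(X,V_{\Sc_i})$, whose mutual information is at least $c$. Thus, for large $\nu$, some choice of codebooks lets all receivers decode on at least half of the message tuples.

View the message tuples as a group under symbolwise addition. By a union bound, $O(\nu)$ random translates of this good half cover the group with positive probability. Fix such a cover. The server names a translate containing the actual tuple, using $O(\log\nu)$ symbols, and encodes the shifted tuple. Each receiver shifts its side information, decodes, and shifts back. This code has zero error, so $\beta\le\ell/c'$.

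In the linear case, let $\Vc_i$ be the image of the $i$-th argument of $\psi$. Let $\Nc_i$ be the sum of the $\Vc_{i'}$ with $i'\in[0:n]\setminus(\Sc_i\cup\{i\})$. The hypothesis says that $\dim((\Vc_i+\Nc_i)/\Nc_i)\ge c$. Set $V_0=0$, and restrict each $V_i$ to a subspace of dimension $\lceil c\rceil$ that maps injectively into this quotient. Receiver $i$ subtracts its side information and reduces modulo $\Nc_i$.
\end{IEEEproof}

\section{Main Results}
\label{sec:results}
\begin{thm}
\label{thm:main}
For every index coding instance with $n$ messages and every $\epsilon\in(0,1)$, there is an explicit caching network with equal cache sizes such that
\begin{equation}
(1-\epsilon)\beta\le\Rsf^\star\le\beta,
\end{equation}
and, for every finite field $\FF$,
\begin{equation}
(1-\epsilon)\beta_{\FF}\le\Rsf^\star_{\FF}\le\beta_{\FF}.
\end{equation}
Its size satisfies $\log(\Ksf\Nsf)=O\big(\epsilon^{-1}n^3\log^2(2n/\epsilon)\big)$. \hfill$\square$
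\end{thm}
The network is defined in Section~\ref{sub:network}. Achievability is proved in Section~\ref{sub:ach} and the converse in Section~\ref{sub:conv}.

\begin{rem}[Consequences for the general problem]
Any computable expression that is within a constant factor of $\Rsf^\star$ for all demand sets would approximate the broadcast rate of every index coding instance within a constant factor. An exact one would compute the broadcast rate to any precision. Even a gap of $(\log\Ksf)^c$, for a constant $0<c<1/3$, would approximate the broadcast rate within $n^{3c+o(1)}$. Since the network has exponential size, these implications concern the existence of such characterizations, and not polynomial running time. \hfill$\square$
\end{rem}

The same construction gives an unconditional obstacle to order optimality.

\begin{thm}
\label{thm:linear}
There is a sequence of caching networks with equal cache sizes, $\Rsf^\star>0$, and $\Ksf\to\infty$, such that
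\begin{equation}
\inf_{\FF}\Rsf^\star_{\FF}\ge(\log\Ksf)^{1-o(1)}\,\Rsf^\star,
\end{equation}
where the infimum is over all finite fields. \hfill$\square$
\end{thm}

For the matching upper bound, let $j$ range over $[0:\lceil\log\Nsf\rceil]$, and define
\begin{align}
\Rsf_{\rm LP}:=\min_{x,\theta,y\ge0}\ &\sum_k y_k+\sum_{f,j}2^{-j}x_{f,j}\nonumber\\
\text{s.t. }&\sum_j(2^j-1)\theta_{k,j}+\sum_{f\in\Dc_k}\Big[1-y_k-\sum_j\min\{x_{f,j},\theta_{k,j}\}\Big]^+\le\Msf_k,\quad k\in[\Ksf].
\label{eq:lp}
\end{align}
With auxiliary variables, this is a linear program of polynomial size.

\begin{thm}
\label{thm:lp}
For $\Ksf\ge2$, arbitrary demand sets and cache sizes, and every finite field $\FF$,
\begin{equation}
\frac{\Rsf_{\rm LP}}{692\lceil\log\Ksf\rceil}\le\Rsf^\star\le\Rsf^\star_{\FF}\le16\,\Rsf_{\rm LP}.
\end{equation}
The upper bound is achieved with uncoded placement. \hfill$\square$
\end{thm}
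Thus the exponent in Theorem~\ref{thm:linear} is optimal. We have not optimized the constants.

\subsection{The Location-Based Network}
\label{sub:network}
Fix an index coding instance $(\Sc_1,\ldots,\Sc_n)$, a number of levels $J\ge1$, and an even integer $t\ge6$. For $j\in[0:J]$, put
\begin{equation}
a=t^2,\qquad \gamma=\frac12-\frac2t,\qquad \mu_j=a^{2j-2J-2},\qquad s_j=a^{2J+j},\qquad x_j=\frac{\mu_j}{s_j}.
\end{equation}
The road is the interval $[0,1)$. We partition it into half-open intervals of length $\mu_j$, called the {\it level-$j$ cells}. Level $j\in[J]$ carries the {\it label} $\langle j\rangle_n$, and will play the role of that receiver.

\paragraph*{Road files}
For each $j\in[J]$, partition the road into segments of length $x_j$, and attach one file to each segment. This {\it road file} has level $j$ and label $\langle j\rangle_n$. It is {\it located in} any set that contains its segment. All lengths are powers of $a$ and $x_j\le\mu_0$, so each road file is located in exactly one cell of each level.

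For a cell $v$ of level $j\in[J]$ and label $i$, define:
\begin{itemize}
\item $\Ac_v$, the set of level-$j$ road files located in $v$;
\item $\Ec_v$, the set of road files located in $v$ whose level exceeds $j$ and whose label is in $\Sc_i\cup\{i\}$.
\end{itemize}
Since $x_{j+1}=ax_j$, we have
\begin{equation}
|\Ac_v|=s_j,\qquad |\Ec_v|\le\frac{s_j}{a-1}. \label{eq:sizes}
\end{equation}

\paragraph*{Users}
Every cell $v$ of level $j\in[J]$ has $\Lsf=4s_J$ users, denoted by $(v,l)$ for $l\in[\Lsf]$. All users have cache size $\Msf=2s_J$. The demand set of user $(v,l)$ is
\[
\Dc_{v,l}=\Ac_v\cup\Ec_v\cup\Pc_{v,l},
\]
where $\Pc_{v,l}$ consists of {\it personal files} that belong to no other demand set. Their number is chosen so that
\begin{equation}
|\Dc_{v,l}|=\Msf+\gamma s_j\mu_j. \label{eq:deficit}
\end{equation}
The term $\gamma s_j\mu_j=\gamma a^{3j-2}$ is a positive integer, and $0\le|\Pc_{v,l}|\le\Msf$. The network has $\Ksf\ge2^J$ and $\log(\Ksf\Nsf)=O(J\log t)$.

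\subsection{Achievability Proof of Theorem~\ref{thm:main}}
\label{sub:ach}
We show that $\Rsf^\star\le\beta$ and $\Rsf^\star_{\FF}\le\beta_{\FF}$ for all $J$ and $t$. The following example shows the main step.

\begin{example}[One user and three files]
Suppose that each file $f\in[3]$ contains packets $W_f^1,W_f^2,W_f^3$. Instead of these nine packets, the user stores
\[
W_1^2+W_2^1,\qquad W_1^3+W_3^1,\qquad W_2^3+W_3^2.
\]
If it requests file $1$, the server sends $W_1^1,W_2^1,W_3^1$, and the user recovers $W_1^2$ and $W_1^3$ from its cache. Whatever the demand, exactly one packet of each file is sent. We can therefore lay the transmission along the road so that the part above a segment depends only on the file located there. A user of a smaller cell who knows that file can cancel this part. \hfill$\square$
\end{example}

Fix an index code, and give its alphabet the structure of an abelian group. For a linear code, use field addition. Take $\Bsf$ sufficiently divisible.

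\paragraph*{Placement}
Let $v$ be a level-$j$ cell. In each file $f\in\Ac_v$, reserve disjoint packets $W_f^g$, $g\in\Ac_v$, each of length $(t-1)x_j$. They fit because $s_j(t-1)x_j=(t-1)\mu_j\le1$. Apply Lemma~\ref{lem:man} to the $\Lsf$ users of $v$ with $p=1-1/t$, splitting all these packets in the same way. User $(v,l)$ stores:
\begin{enumerate}
\item all files in $\Ec_v\cup\Pc_{v,l}$, and the unreserved part of every file in $\Ac_v$;
\item its fraction $p$ of the positions of every packet $W_f^g$, $f,g\in\Ac_v$;
\item the sum $W_f^g+W_g^f$ on the remaining positions, for every unordered pair of distinct $f,g\in\Ac_v$;
\item all reserved packets of road files of levels below $j$ that are located in $v$.
\end{enumerate}
Items 1--3 occupy
\[
|\Dc_{v,l}|-\Big(1-\frac1t\Big)x_j\frac{s_j(s_j+1)}2\le|\Dc_{v,l}|-\Big(\frac12-\frac1{2t}\Big)s_j\mu_j.
\]
Item 4 occupies $(t-1)\mu_j\sum_{1\le j'<j}s_{j'}\le s_j\mu_j/(t+1)$. By~\eqref{eq:deficit}, the total is at most $\Msf$.

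\paragraph*{Delivery}
A user of $v$ whose demand is outside $\Ac_v$ already has its file, and we assign it an arbitrary demand in $\Ac_v$. For each $f\in\Ac_v$, regard $(W_f^g:g\in\Ac_v)$ as a library from which a user with demand $d$ wants $W_f^d$. Lemma~\ref{lem:man} serves these requests with a string of length at most $x_j$. Pad it to length $x_j$ and place it above the segment of $f$.

For each level $j$, these strings form a string $U_j$ of length $1$ along the road. Define
\[
\widetilde U_i=\sum_{j\in[J]:\ \langle j\rangle_n=i}U_j,\qquad i\in[n].
\]
Above each level-$1$ cell separately, the server applies the index code to the corresponding parts of $\widetilde U_1,\ldots,\widetilde U_n$. The total load equals the rate of the index code.

\paragraph*{Decoding}
Consider a user with demand $d$ in a cell $v$ of level $j$ and label $i$. Above $v$, it knows $U_{j'}$ for every $j'<j$, by item 4. By item 1, it also knows $U_{j'}$ for every $j'>j$ whose label is in $\Sc_i\cup\{i\}$. Hence it has the side information of receiver $i$ above $v$. It decodes $\widetilde U_i$ there and subtracts the other levels to obtain $U_j$.

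This gives it $W_f^d$ for all $f\in\Ac_v$. Items 2 and 3 then give $W_d^f$ for all $f\in\Ac_v$, and item 1 gives the rest of $W_d$. If the index code is linear, so is the entire scheme.

\subsection{Converse Proof of Theorem~\ref{thm:main}}
\label{sub:conv}
Fix any caching scheme of load $\Rsf$. We will show that a suitable block of its transmissions acts as an index code, in which message $i$ consists of all road files with label $i$. Users at different levels give information about blocks of different lengths. The labels are repeated over many levels so that one block length works for all receivers.

\paragraph*{Step 1: Selecting the demands}
Order each $\Ac_v$ from left to right. For $\tau\in[s_J]$, let $X_\tau$ be the transmission when every user of every level-$j$ cell $v$ requests file number $\langle\tau\rangle_{s_j}$ of $\Ac_v$, for all $j\in[J]$. For $j\in[0:J]$, cut $(X_1,\ldots,X_{s_J})$ into consecutive {\it level-$j$ blocks} of $s_j$ transmissions.

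For $j\ge1$, a level-$j$ block $Y$ consists of $a$ level-$(j-1)$ blocks $Y_1,\ldots,Y_a$. From $Y_c$ and its cache, a user of a level-$j$ cell $v$ decodes the files of $\Ac_v$ in the $c$-th of the $a$ equal parts of $v$.

For each $j\in[J]$, we also fix a collection $Y'_j$ of at most $s_j/(a-1)$ transmissions in which every level-$j$ user requests all files of its set $\Ec_v$. This is possible by~\eqref{eq:sizes}. Finally, we fix $\Msf$ transmissions in which every user requests all its personal files. Let ${\bf X}$ be the collection of all the transmissions above. There are at most $4s_J=\Lsf$ of them.

Write $W_{\rm road}$ for the road files, and let $\Pc_l=\bigcup_v\Pc_{v,l}$. By~\eqref{eq:indep} and the chain rule,
\[
\sum_{l\in[\Lsf]}I({\bf X};W_{\Pc_l}\mid W_{\rm road})\le H({\bf X})\le\Lsf\Rsf.
\]
We can therefore fix an index $l$ with
\begin{equation}
I({\bf X};W_{\Pc_l}\mid W_{\rm road})\le\Rsf. \label{eq:personal}
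\end{equation}

\paragraph*{Step 2: An inequality for one level}
Let $\Lambda$ be a union of level-$j$ cells, where $j\ge1$. For $c\in[0:a]$, let $\Lambda_c$ consist of the leftmost fraction $c/a$ of each of these cells. Since $\mu_j=a^2\mu_{j-1}$, each $\Lambda_c$ is a union of level-$(j-1)$ cells. Put $\eta=2\Rsf/a$.

\begin{lem}
\label{lem:step}
Let $Y=(Y_1,\ldots,Y_a)$ be a level-$j$ block, and let $\Fc_0\subseteq\cdots\subseteq\Fc_a$ be sets of road files. Suppose that $\Fc_a$ contains $\Ac_v\cup\Ec_v$ for every level-$j$ cell $v\subseteq\Lambda$, and that every level-$j$ file in $\Fc_c$ is located in $\Lambda_c$. Then
\begin{equation}
H(Y\mid W_{\Fc_a})\le\sum_{c=1}^aH(Y_c\mid Y_1,\ldots,Y_{c-1},W_{\Fc_{c-1}})-s_j(\gamma|\Lambda|-\eta). \label{eq:step}
\end{equation}
\end{lem}
\begin{IEEEproof}
Consider the users $(v,l)$ of the $|\Lambda|/\mu_j$ level-$j$ cells $v\subseteq\Lambda$. Let $Z$ be their caches, $\Gc$ the union of their sets $\Ac_v\cup\Ec_v$, and $\Pc$ the set of their personal files. Their demand sets are disjoint, so~\eqref{eq:deficit} gives
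\begin{equation}
H(Z)\le|\Gc|+|\Pc|-\gamma s_j|\Lambda|. \label{eq:s1}
\end{equation}
Since $(Z,{\bf X})$ determines $W_{\Pc}$, \eqref{eq:personal} gives
\[
H(Z\mid Y,W_{\Fc_a})\ge H(Z\mid{\bf X},W_{\rm road})\ge H(W_{\Pc}\mid{\bf X},W_{\rm road})\ge|\Pc|-\Rsf.
\]
Consequently,
\begin{equation}
H(Z,Y,W_{\Fc_a})\ge|\Fc_a|+H(Y\mid W_{\Fc_a})+|\Pc|-\Rsf. \label{eq:s2}
\end{equation}
For every $c\in[0:a]$, the tuple $(Z,Y'_j,W_{\Fc_a\setminus\Gc},Y_1,\ldots,Y_c)$ determines $W_{\Fc_c}$. Expanding the entropy of this tuple for $c=a$ by the chain rule, we obtain
\begin{equation}
H(Z,Y,W_{\Fc_a})\le H(Z)+\frac{s_j\Rsf}{a-1}+|\Fc_a|-|\Gc|+\sum_{c=1}^aH(Y_c\mid Y_1,\ldots,Y_{c-1},W_{\Fc_{c-1}}). \label{eq:s3}
\end{equation}
Combine~\eqref{eq:s1}--\eqref{eq:s3}, and use $1+s_j/(a-1)\le2s_j/a$.
\end{IEEEproof}

\paragraph*{Step 3: Combining the levels of one label}
One application of Lemma~\ref{lem:step} gains only $\gamma\approx1/2$ per transmission. However, its right-hand side still conditions on about half of $\Lambda$ on average. Applying it again at lower levels yields the series $\gamma+\gamma^2+\cdots$, whose sum is close to $1$.

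Formally, let $\kappa_q=\sum_{h=1}^q\gamma^h$. Fix a label $i$ and a level $j_0\in[0:J]$. Let $\Fc(\Lambda)$ consist of all road files with label in $\Sc_i$, together with the road files of label $i$ located in $\Lambda$. We claim that, for every $j\in[j_0:J]$, every level-$j$ block $Y$, and every union $\Lambda$ of level-$j$ cells,
\begin{equation}
H(Y\mid W_{\Fc(\Lambda)})\le\sum_{Y^\circ\subseteq Y}H(Y^\circ\mid W_{\Fc(\emptyset)})-s_j(\kappa_q|\Lambda|-q\eta). \label{eq:claim}
\end{equation}
Here $Y^\circ$ runs over the level-$j_0$ blocks in $Y$, and $q$ is the number of levels in $[j_0+1:j]$ with label $i$.

We use induction on $j$. For $j=j_0$, the claim holds because conditioning reduces entropy. Let $j>j_0$. If level $j$ does not have label $i$, use subadditivity and apply the induction hypothesis to $Y_1,\ldots,Y_a$ with the same $\Lambda$.

If level $j$ has label $i$, apply Lemma~\ref{lem:step} with $\Fc_c=\Fc(\Lambda_c)$. Drop the conditioning on $Y_1,\ldots,Y_{c-1}$, and apply the induction hypothesis to each pair $(Y_c,\Lambda_{c-1})$. Since
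\[
\frac1a\sum_{c=1}^a|\Lambda_{c-1}|=\frac{a-1}{2a}|\Lambda|\ge\gamma|\Lambda|,
\]
the total amount subtracted is at least $s_j\big((\gamma+\gamma\kappa_{q-1})|\Lambda|-q\eta\big)$. As $\gamma+\gamma\kappa_{q-1}=\kappa_q$, this proves~\eqref{eq:claim}.

\paragraph*{Step 4: Finding a common block length}
We now fix the parameters of the network:
\begin{equation}
q=\lceil\log(4/\epsilon)\rceil,\qquad m=\lceil4n^2/\epsilon\rceil,\qquad J=nqm,\qquad t=2\lceil16n/\epsilon\rceil. \label{eq:param}
\end{equation}
They give the size stated in Theorem~\ref{thm:main}. We may assume $\Rsf\le n$, since otherwise there is nothing to prove.

Let $V_i$ be the tuple of all road files with label $i$. For $\Sc\subseteq[n]$, define
\[
\Psi_j(\Sc)=\frac1{s_J}\sum_{\text{level-$j$ blocks }Y}H(Y\mid V_{\Sc}).
\]
This quantity lies in $[0,\Rsf]$ and, by subadditivity, is nonincreasing in $j$. Hence $\sum_i\Psi_j(\Sc_i\cup\{i\})$ decreases by at most $n^2$ as $j$ goes from $0$ to $J$. It follows that some $j_0\in\{0,nq,\ldots,(m-1)nq\}$ satisfies
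\begin{equation}
\Psi_{j_0}(\Sc_i\cup\{i\})-\Psi_{j_0+nq}(\Sc_i\cup\{i\})\le n^2/m\qquad\text{for all }i\in[n]. \label{eq:flat}
\end{equation}
Every label occurs exactly $q$ times in $[j_0+1:j_0+nq]$. Summing~\eqref{eq:claim} with $\Lambda=[0,1)$ over all blocks of level $j_0+nq$ gives
\begin{equation}
\Psi_{j_0+nq}(\Sc_i\cup\{i\})\le\Psi_{j_0}(\Sc_i)-\kappa_q+q\eta. \label{eq:window}
\end{equation}
Also, $\gamma^h\ge2^{-h}(1-4h/t)$, so $\kappa_q\ge1-2^{-q}-8/t$. From~\eqref{eq:flat} and~\eqref{eq:window}, for every $i\in[n]$,
\begin{equation}
\frac1{s_J}\sum_{\text{level-$j_0$ blocks }Y}I(Y;V_i\mid V_{\Sc_i})
\ge1-2^{-q}-\frac8t-\frac{2nq}{t^2}-\frac{n^2}m\ge1-\epsilon. \label{eq:final}
\end{equation}
The last inequality holds because each of the four subtracted terms is at most $\epsilon/4$ by~\eqref{eq:param}.

\paragraph*{Step 5: Extracting the index code}
Compute each level-$j_0$ block from its own independent copy of the library, and concatenate the results. The resulting string has length $s_J\Rsf\Bsf$ symbols. In Lemma~\ref{lem:index}, let the $i$-th argument consist of all copies of $V_i$, and let the $0$-th argument consist of all copies of the personal files. Mutual information adds over independent copies, so~\eqref{eq:final} allows $c=(1-\epsilon)s_J\Bsf$. Therefore $\beta\le\Rsf/(1-\epsilon)$.

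If the caching scheme is linear over $\FF$, the concatenated map is linear, and the same lemma gives $\beta_{\FF}\le\Rsf/(1-\epsilon)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Suboptimality of Linear Coded Caching Schemes}
\label{sec:linear}
This section proves Theorem~\ref{thm:linear}. Theorem~\ref{thm:main} already transfers any unbounded gap from index coding to caching. To obtain the optimal exponent, we use the network of Section~\ref{sub:network} with only one level per label.

\subsection{The Index Coding Instance}
Let $b$ be large, and put
\[
r=\sum_{0\le h\le3b^{2/3}}\binom bh=2^{o(b)}.
\]
For $p\in\{2,3\}$, let $P$ be the least power of $p$ with $P\ge b^{2/3}$. The graph $G_p$ has vertex set $\{0,1\}^b$, and two vertices are adjacent if their Hamming distance is not divisible by $P$.

\begin{lem}
\label{lem:graphs}
There are matrices indexed by the vertices of $G_p$, with nonzero diagonal entries and rank at most $r$, of the following kinds:
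\begin{enumerate}
\item over $\FF_p$, a matrix that vanishes on all adjacent pairs;
\item over any finite field of characteristic different from $p$, a matrix that vanishes on all distinct nonadjacent pairs.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $d$ be the distance between vertices $u$ and $u'$. For fixed $u$, the number $\binom dh$ is a multilinear polynomial in $u'$ with integer coefficients and degree at most $h$. Thus any fixed linear combination of the $\binom dh$ with $h\le3b^{2/3}$ defines a matrix of rank at most $r$.

If $Q$ is a power of the characteristic, put $g_Q(d)=\sum_{h=0}^{Q-1}(-1)^h\binom dh$. This is the coefficient of $z^{Q-1}$ in the power series $(1-z)^{d-1}$. Since $(1-z)^Q\equiv1\pmod{z^Q}$, it equals $1$ if $Q$ divides $d$, and $0$ otherwise. The function $g_P$ proves the first statement.

For the second, let $p'\ne p$ be the characteristic and let $e=\lfloor b/P\rfloor\le b^{1/3}$. Distinct nonadjacent vertices have distance in $\{P,2P,\ldots,eP\}$. If $p'>e$, use $\prod_{h=1}^e(d-hP)$, which is nonzero at $d=0$. If $p'\le e$, use $g_Q$, where $Q$ is the least power of $p'$ exceeding $e$. In this case $Q\le e^2\le b^{2/3}$, and $Q$ divides none of $P,\ldots,eP$.
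\end{IEEEproof}

Take one message for each vertex of $G_2$ and one for each vertex of $G_3$, so that $n=2^{b+1}$. Each receiver knows the messages of the other vertices of its own graph that are not adjacent to it. Number the messages arbitrarily, and form the caching network with $J=n$ and $t=16n$. Then $\log\Ksf=O(n\log n)$. Moreover, $\Rsf^\star>0$, because by~\eqref{eq:deficit} every demand set is larger than the cache.

\subsection{Proof of Theorem~\ref{thm:linear}}
{\it Achievability.}
Factor the first matrix of Lemma~\ref{lem:graphs} as $({\bf u}_i^{\top}{\bf v}_{i'})_{i,i'}$, with vectors in $\FF_p^r$. For message symbols $m_{i'}\in\FF_p$, broadcast $\sum_{i'}m_{i'}{\bf v}_{i'}$. Receiver $i$ multiplies by ${\bf u}_i^{\top}$ and subtracts the messages it knows. Using this code with $p=2$ on $G_2$ and with $p=3$ on $G_3$ gives $\beta\le2r$. By Section~\ref{sub:ach},
\begin{equation}
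\Rsf^\star\le2r. \label{eq:nonlin}
\end{equation}

{\it Converse.}
Consider a linear caching scheme over $\FF$ with load $\Rsf$. We show that $\Rsf\ge2^b/(4r)$, and may assume $\Rsf\le n$. Choose $p\in\{2,3\}$ different from the characteristic of $\FF$. From now on, $j$ and $j'$ range only over the levels that are vertices of $G_p$.

Apply Lemma~\ref{lem:step} with $\Lambda=[0,1)$. Let $\Fc_0=\cdots=\Fc_{a-1}$ be the set of road files with label in $\Sc_j$, and obtain $\Fc_a$ by adding all level-$j$ road files. Since $\gamma-\eta\ge1/4$, every level-$j$ block $Y$ satisfies
\begin{equation}
I(Y;V_j\mid V_{\Sc_j})\ge s_j/4. \label{eq:quarter}
\end{equation}
By~\eqref{eq:indep}, this remains true when we condition on all files except $V_j$ and the $V_{j'}$ for which $j'>j$ is adjacent to $j$.

Let $\Xc=\FF^{s_J\Rsf\Bsf}$ be the space containing $(X_1,\ldots,X_{s_J})$. For a block $Y$, let ${\rm Im}_j(Y)$ be the set of values of $Y$ when $V_j$ varies and all other files are zero. We view it as a subspace of $\Xc$ supported on that block. Define
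\[
\Vc_j=\bigoplus_Y{\rm Im}_j(Y),\qquad
\Nc_j=\bigoplus_Y\ \sum_{j'>j\text{ adjacent to }j}{\rm Im}_{j'}(Y),
\]
where $Y$ runs over the level-$j$ blocks. The strengthened form of~\eqref{eq:quarter}, summed over these blocks, says that
\begin{equation}
\dim\big((\Vc_j+\Nc_j)/\Nc_j\big)\ge s_J\Bsf/4. \label{eq:dim}
\end{equation}
If $j'>j$ is adjacent to $j$, then $\Vc_{j'}\subseteq\Nc_j$, because each level-$j'$ block is a concatenation of level-$j$ blocks.

Now factor the second matrix of Lemma~\ref{lem:graphs} as $({\bf u}_j^{\top}{\bf v}_{j'})_{j,j'}$, with vectors in $\FF^r$. Consider the linear map
\[
T_j:\Xc\otimes\FF^r\to\Xc/\Nc_j,\qquad {\bf x}\otimes{\bf v}\mapsto({\bf u}_j^{\top}{\bf v})\,{\bf x}+\Nc_j.
\]
It vanishes on $\Vc_{j'}\otimes{\bf v}_{j'}$ for every $j'>j$. Indeed, $\Vc_{j'}\subseteq\Nc_j$ if the two vertices are adjacent, and ${\bf u}_j^{\top}{\bf v}_{j'}=0$ otherwise. By~\eqref{eq:dim}, it has rank at least $s_J\Bsf/4$ on $\Vc_j\otimes{\bf v}_j$.

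Therefore, when the $2^b$ spaces $\Vc_j\otimes{\bf v}_j$ are added in decreasing order of $j$, each increases the dimension by at least $s_J\Bsf/4$. They all lie in a space of dimension $rs_J\Rsf\Bsf$, so $\Rsf\ge2^b/(4r)$. Together with~\eqref{eq:nonlin}, this gives
\[
\frac{\inf_{\FF}\Rsf^\star_{\FF}}{\Rsf^\star}\ge\frac{2^b}{8r^2}=n^{1-o(1)}\ge(\log\Ksf)^{1-o(1)},
\]
which proves Theorem~\ref{thm:linear}.

\begin{rem}[Size of the reduction]
Since $\beta_{\FF}\ge\Rsf^\star_{\FF}$, the instance above has $\beta_{\FF}/\beta\ge n^{1-o(1)}$. By Theorem~\ref{thm:lp}, any caching network that preserves both rates within constant factors must have $\log\Ksf\ge n^{1-o(1)}$. In particular, Theorem~\ref{thm:main} cannot hold with a network of polynomial size. \hfill$\square$
\end{rem}

\section{Conclusions}
\label{sec:conclusion}
For arbitrary demand sets, a linear program determines the optimal caching load within a factor of $O(\log\Ksf)$. Linear schemes cannot improve this guarantee by any fixed power of $\log\Ksf$. A constant-gap characterization, by whatever means, would determine the broadcast rate of every index coding instance within a constant factor, already when all caches have the same size. Our networks use cells of many different sizes, and they do not settle the exact tradeoff of the ring in~\cite{WCKC} or of the MAN model. It also remains open whether the loss $\epsilon$ in Theorem~\ref{thm:main} can be removed.

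\appendices
\section{Proof of Theorem~\ref{thm:lp}}
The notation of Section~\ref{sub:network} is not used in this Appendix.

\subsection{Achievability}
Take an optimal solution of~\eqref{eq:lp}; it has $y_k\le1$. Identify the positions in a file with $[0,1)$. Rounding to whole symbols affects only $o(\Bsf)$ symbols, which can be sent uncoded. Define
\[
\bar x_{f,j}=2\sum_{i\le j}x_{f,i},\qquad \bar\theta_{k,j}=2\sum_{i\ge j}\theta_{k,i},\qquad \Bc_j(u)=\{f:u<\bar x_{f,j}\}.
\]
At each position $u<\bar\theta_{k,0}$, attach user $k$ to the largest $j$ with $u<\bar\theta_{k,j}$. The positions at which it is attached to $j$ have total length at most $2\theta_{k,j}$.

These data are constant on each of finitely many intervals. On each interval and for each $j$, the corresponding parts of the files in $\Bc_j(u)$, if any, form a library for the users attached to $j$. For $j=0$, broadcast this library. For $j\ge1$, use Lemma~\ref{lem:man} with $p=\min\{1,(2^j-1)/(2|\Bc_j(u)|)\}$, giving an arbitrary demand to users whose file is outside the library. Per unit length, this uses memory at most $(2^j-1)/2$ and load at most $4\cdot2^{-j}|\Bc_j(u)|$. In addition, send user $k$ the last fraction $y_k$ of its requested file. The total load is at most
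\[
\sum_ky_k+4\sum_{f,j}2^{-j}\bar x_{f,j}\le16\,\Rsf_{\rm LP}.
\]

For $f\in\Dc_k$, let $S=\sum_j\min\{x_{f,j},\theta_{k,j}\}$. Choose a median index $j$, so that the terms with indices at most $j$ sum to at least $S/2$, and so do the terms with indices at least $j$. Then $\bar x_{f,j}\ge S$ and $\bar\theta_{k,j}\ge S$. Hence, at every position $u<S$, user $k$ is attached to a library containing $f$. Let the user store the positions of $W_f$ in $[S,1-y_k)$ directly. It can then decode every file in $\Dc_k$, and its memory use is at most the left-hand side of its constraint in~\eqref{eq:lp}.

\subsection{Converse}
\paragraph*{Step 1: The dual program}
Linearize~\eqref{eq:lp} with nonnegative variables $z_{k,f,j}$ and $c_{k,f}$ for the minima and the positive parts. They satisfy $z_{k,f,j}\le x_{f,j}$, $z_{k,f,j}\le\theta_{k,j}$, and $c_{k,f}+y_k+\sum_jz_{k,f,j}\ge1$. Give these three constraints the multipliers $\alpha,\alpha',\pi$, and give the memory constraints the multipliers $\lambda$. The dual maximizes $\sum_{k,f}\pi_{k,f}-\sum_k\lambda_k\Msf_k$ over nonnegative variables, subject to
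\[
\pi_{k,f}\le\lambda_k,\quad \sum_f\pi_{k,f}\le1,\quad \pi_{k,f}\le\alpha_{k,f,j}+\alpha'_{k,f,j},\quad
\sum_k\alpha_{k,f,j}\le2^{-j},\quad \sum_f\alpha'_{k,f,j}\le(2^j-1)\lambda_k.
\]
Take an optimal solution, and discard the users whose contribution to the objective is not positive. Put $q_{k,f}=\pi_{k,f}/\lambda_k\in[0,1]$, with $q_{k,f}=0$ for $f\notin\Dc_k$. Write $q_k(\Bc)=\sum_{f\in\Bc}q_{k,f}$ and $Q_k=q_k(\Dc_k)$. For every $j\ge0$ and $\Bc\subseteq[\Nsf]$,
\begin{equation}
\sum_k\lambda_k(Q_k-\Msf_k)\ge\Rsf_{\rm LP},\qquad \lambda_kQ_k\le1,\qquad
\sum_k\lambda_k[q_k(\Bc)-2^j+1]^+\le2^{-j}|\Bc|. \label{eq:dual}
\end{equation}
If $Q_k<1$, replacing $(\lambda_k,q_k)$ by $(\lambda_kQ_k,q_k/Q_k)$ preserves~\eqref{eq:dual}. We thus assume $Q_k\ge1$.

\paragraph*{Step 2: Ordering the files}
For $j\ge1$, the last inequality of~\eqref{eq:dual} at index $j-1$ implies
\[
\sum_{k:\ q_k(\Bc)>2^j}\lambda_kq_k(\Bc)\le4\cdot2^{-j}|\Bc|.
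\]
Thus every nonempty $\Bc$ contains a file $f$ with $\sum_{k:\,q_k(\Bc)>2^j}\lambda_kq_{k,f}\le4\cdot2^{-j}$. Starting from $\Bc=[\Nsf]$, repeatedly put such a file last and remove it. This defines an order $\prec_j$. Let $\prec_0$ be arbitrary.

The {\it stage} of $f$ for user $k$ is the largest $j\ge1$ with $q_k(\{f':f'\preceq_jf\})>2^j$, or $0$ if there is no such $j$. The following properties hold.
\begin{itemize}
\item[(a)] For each user, every file of stage below $j$ precedes every file of stage $j$ in $\prec_j$.
\item[(b)] The files of stage at most $j$ have $q_k$-mass at most $2^{j+1}$, as seen by considering the last of them in $\prec_{j+1}$.
\item[(c)] For each $f$ and $j$, the sum of $\lambda_kq_{k,f}$ over the users for whom $f$ has stage $j$ is at most $4\cdot2^{-j}$. For $j=0$, this is~\eqref{eq:dual} with $\Bc=\{f\}$.
\item[(d)] If user $k$ has a file of stage $j$, then $2^j\le Q_k\le1/\lambda_k$.
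\end{itemize}

\paragraph*{Step 3: Rounding}
For each user, lay half-open intervals of lengths $\min\{1,2q_{k,f}\}$ consecutively from $0$, in order of stage. Sample the files whose intervals meet $U_k+\mathbb Z$, where the $U_k$ are independent and uniform on $[0,1)$. By (b), at most $2^{j+2}$ sampled files have stage at most $j$.

Delete a sampled file $f$ of stage $j$ if $q_{k,f}<1/2$ and the other users who originally sampled $f$ at stage $j$ have total $\lambda$-weight above $16\cdot2^{-j}$. By (c), this weight has mean at most $8\cdot2^{-j}$, and it is independent of $U_k$. Markov's inequality shows that each $f$ is retained with probability at least $q_{k,f}$. We can therefore fix retained sets $\Ac_k\subseteq\Dc_k$ with
\begin{equation}
\sum_k\lambda_k(|\Ac_k|-\Msf_k)\ge\Rsf_{\rm LP}. \label{eq:value}
\end{equation}
Let $\Ac_{k,j}$ be the stage-$j$ part of $\Ac_k$. For all $f$ and $j$,
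\begin{equation}
\sum_{k:\ f\in\Ac_{k,j}}\lambda_k\le17\cdot2^{-j}. \label{eq:congestion}
\end{equation}
If every user in this sum has $q_{k,f}\ge1/2$, this follows from (c). Otherwise, it follows from the deletion rule and (d).

\paragraph*{Step 4: Grouping the users}
Put $w=\lceil\log\Ksf\rceil$ and $h_k=\lfloor\log(1/\lambda_k)\rfloor\ge0$. By (d), user $k$ has no stage above $h_k$, so $|\Ac_k|\le2^{h_k+2}$. Keep only the users in one residue class of $\lfloor h_k/w\rfloor$ modulo $4$, chosen to contribute at least $\Rsf_{\rm LP}/4$ to~\eqref{eq:value}. We may assume that this class is nonempty, since otherwise $\Rsf_{\rm LP}=0$.

Group these users by the value of $w\lfloor h_k/w\rfloor$. Denote these values by $b_1<\cdots<b_G$; consecutive ones differ by at least $4w$. Set $e_g=[b_g-w]^+$ and $m_g=2^{e_g}$. Let $\Fc_g$ be the union of the $\Ac_k$ in groups $1,\ldots,g$, and let $\Fc_0=\emptyset$. For $g\ge2$,
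\[
|\Fc_{g-1}|\le\Ksf\,2^{b_{g-1}+w+1}\le m_g.
\]
For user $k$ in group $g$, let $\Ic_k$ consist of the files of $\Ac_k$ that lie in $\Fc_{g-1}$ or have stage below $e_g$. If $e_g=0$, this set is empty. Otherwise, $|\Ic_k|\le3m_g$ and $\lambda_km_g\le1/\Ksf$. Hence
\begin{equation}
\sum_k\lambda_k|\Ic_k|\le3. \label{eq:initial}
\end{equation}
The rest of $\Ac_k$ is partitioned into the sets $\Cc_{k,i}=\Ac_{k,e_g+i}\setminus\Fc_{g-1}$, $i\in[0:2w-1]$. List the files of $\Ac_k$ in the order $\Ic_k,\Cc_{k,0},\Cc_{k,1},\ldots$. The list up to the end of $\Cc_{k,i}$ has length at most $t_im_g$, where $t_i=5\cdot2^i$.

\paragraph*{Step 5: The entropy bound}
Fix any scheme of load $\Rsf$, and form an array of transmissions with $t_{2w-1}$ rows and $m_G$ columns. In row $\tau$ and column $c$, a user of group $g$ requests entry $(\tau-1)m_g+\langle c\rangle_{m_g}$ of its list. Unspecified demands are arbitrary. Cut the columns into consecutive {\it $g$-bundles} of width $m_g$.

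Fix a $g$-bundle, and let $Y_i$ be its first $t_i$ rows. For user $k$ in group $g$, write $\Cc_{k,-1}=\Ic_k$, and let $Y_{-1}\subseteq Y_0$ be the $|\Ic_k|$ transmissions that serve $\Ic_k$. Let $\Cc_{k,<i}$ be the union of the sets before $\Cc_{k,i}$, and let $Y_{-2}$ be empty. Since $(Z_k,Y_i)$ determines $W_{\Cc_{k,i}}$, for $i\ge-1$ we have
\[
H(Z_k\mid Y_{i-1},W_{\Cc_{k,<i}})\ge H(W_{\Cc_{k,i}}\mid Y_i,W_{\Cc_{k,<i}})+H(Z_k\mid Y_i,W_{\Cc_{k,<i+1}}).
\]
Summing over $i$ gives
\begin{equation}
|\Ac_k|-\Msf_k\le|\Ic_k|\Rsf+\sum_{i=0}^{2w-1}I(Y_i;W_{\Cc_{k,i}}\mid W_{\Cc_{k,<i}}). \label{eq:user}
\end{equation}
Put $j=e_g+i$. By (a), the chain rule, and~\eqref{eq:indep}, the $i$-th mutual information is at most
\[
\sum_{f\in\Cc_{k,i}}I\big(Y_i;W_f\mid W_{\Fc_{g-1}},W_{\{f'\in\Fc_g:\ f'\prec_jf\}}\big).
\]
The summand does not depend on $k$. By~\eqref{eq:congestion} and the chain rule, the $\lambda$-weighted sum of these bounds over group $g$ is at most
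\begin{equation}
\frac{17}{2^im_g}\big(H(Y_i\mid W_{\Fc_{g-1}})-H(Y_i\mid W_{\Fc_g})\big). \label{eq:group}
\end{equation}

Let $\Phi_{g,i}(\Fc)$ be the average of $H(Y_i\mid W_{\Fc})/m_g$ over the $g$-bundles. Every $(g+1)$-bundle is a union of $g$-bundles, so $\Phi_{g+1,i}(\Fc)\le\Phi_{g,i}(\Fc)$. Averaging~\eqref{eq:group} over the bundles and summing over $g$ therefore gives
\[
17\cdot2^{-i}\sum_{g=1}^G\big(\Phi_{g,i}(\Fc_{g-1})-\Phi_{g,i}(\Fc_g)\big)\le17\cdot2^{-i}\,\Phi_{1,i}(\emptyset)\le85\Rsf.
\]
There are $2w$ values of $i$. With~\eqref{eq:initial} and~\eqref{eq:user}, we conclude that
\[
\Rsf_{\rm LP}/4\le(3+170w)\Rsf\le173w\Rsf,
\]
which proves Theorem~\ref{thm:lp}.

\begin{thebibliography}{99}
\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``An index coding approach to caching with uncoded cache placement,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, 2020.
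\bibitem{YMAexact} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.
\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.
\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011.
\bibitem{EEL} M.~Effros, S.~El~Rouayheb, and M.~Langberg, ``An equivalence between network coding and index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, 2015.
\bibitem{LS} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.
\bibitem{BKLlex} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.
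\bibitem{BKL} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Broadcasting with side information: Bounding and approximating the broadcast rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\bibitem{WCKC} K.~Wan, M.~Cheng, M.~Kobayashi, and G.~Caire, ``On the optimal memory-load tradeoff of coded caching for location-based content,'' arXiv:2109.06016, 2021.
\bibitem{CW} C.-H. Chang and C.-C. Wang, ``Coded caching with heterogeneous file demand sets: The insufficiency of selfish coded caching,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{CWP} C.-H. Chang, C.-C. Wang, and B.~Peleato, ``On coded caching for two users with overlapping demand sets,'' in \emph{Proc. IEEE ICC}, 2020.
\bibitem{ZWAP} C.~Zhang, S.~Wang, V.~Aggarwal, and B.~Peleato, ``Coded caching with heterogeneous user profiles,'' arXiv:2201.10646, 2022.
\bibitem{BEprofiles} F.~Brunero and P.~Elia, ``On the optimality of coded caching with heterogeneous user profiles,'' arXiv:2210.06066, 2022.
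\bibitem{BEselfish} F.~Brunero and P.~Elia, ``Unselfish coded caching can yield unbounded gains over symmetrically selfish caching,'' arXiv:2109.04807, 2021.
\bibitem{ZLWW} J.~Zhang, X.~Lin, C.-C. Wang, and X.~Wang, ``Coded caching for files with distinct file sizes,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{CFL} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, no.~17, 2016.
\bibitem{GV} J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved rate-memory tradeoff with coded prefetching,'' \emph{IEEE Trans. Commun.}, vol.~66, no.~10, 2018.
\bibitem{WLG} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690, 2016.
\bibitem{FW} P.~Frankl and R.~M. Wilson, ``Intersection theorems with geometric consequences,'' \emph{Combinatorica}, vol.~1, no.~4, 1981.
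\bibitem{Alon} N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica}, vol.~18, no.~3, 1998.
\bibitem{DFZ} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~8, 2005.
\bibitem{MANdec} M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.
\bibitem{LE} M.~Langberg and M.~Effros, ``Network coding: Is zero error always possible?'' in \emph{Proc. Allerton Conf.}, 2011.
\end{thebibliography}
\end{document}
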